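# Proper actions of rank one groups on $L^p(G)$ from a ratio of matrix norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornulier, Tessera and Valette proved that a simple algebraic group $G$ of rank one over a local field acts properly on $L^p(G)$, with linear part the regular representation, when $p$ exceeds both $1$ and the Hausdorff dimension of the boundary. We give a short proof by linear algebra. Over every local field, the cocycle is the formal coboundary of the function $x\mapsto\|xa\|/\|x\|$, where $a$ is a fixed diagonal element.

## 1. Introduction

Let $k$ be a local field of any characteristic, and let $G$ be the group of $k$-points of a connected, almost $k$-simple algebraic group of $k$-rank one. Let $\mu$ be a left Haar measure on $G$, and let $(\lambda(g)\varphi)(x)=\varphi(g^{-1}x)$ be the left regular representation. All exponents $p$ are finite.

Let $p_0$ be the Hausdorff dimension of the visual boundary of $G$. For archimedean $k$ it has the following classical values, which are the thresholds listed in [CTV, §3.2]. The last row gives the multiplicities of the restricted roots.

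| real Lie algebra | $\mathfrak{so}(r,1)$ | $\mathfrak{su}(r,1)$ | $\mathfrak{sp}(r,1)$ | $\mathfrak f_{4(-20)}$ |
|---|---|---|---|---|
| $p_0$ | $r-1$ | $2r$ | $4r+2$ | $22$ |
| $(m_1,m_2)$ | $(r-1,0)$ | $(2r-2,1)$ | $(4r-4,3)$ | $(8,7)$ |

Here $r\ge2$. In every case $p_0=m_1+2m_2$.

**Theorem** ([CTV, Theorem 1.1]). *For every $p>\max\{1,p_0\}$, the group $G$ has a continuous, proper, affine isometric action on $L^p(G)$ with linear part $\lambda$. If $k$ is non-archimedean, this holds for every $p\ge1$.*

The last sentence is also proved in [CTV]. It makes the normalisation of $p_0$ irrelevant in the non-archimedean case.

### Known proofs

For Lie groups, the proof in [CTV] has three ingredients:

- Pansu's non-vanishing theorem for first $L^p$-cohomology [Pa];
- an injection of this cohomology into group cohomology;
- a theorem that cocycles for $C_0$-representations of $G$ are either bounded or proper.

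The non-archimedean case is treated separately, using the Bruhat–Tits tree. Cornulier [Co] later proved the bounded-or-proper dichotomy for all length functions on $G$.

Later constructions are explicit and geometric.

- Following Yu's theorem [Yu] on hyperbolic groups, Bourdon [Bou] built proper cocycles from Lipschitz functions on the Gromov boundary. Cave and Dreesen [CD] extended this to locally compact hyperbolic groups, for $p$ above the conformal dimension. The linear part is a finite sum of regular representations.
- Nica [N1], for hyperbolic groups, and Nishikawa [Ni, Proposition 2.10], for classical rank one groups, obtained proper actions on $L^p$-spaces built from the boundary.
- Nica [N2] gave a very short proof of Yu's theorem, for discrete groups and large $p$. It takes as input the existence of strongly hyperbolic metrics [NS].
- Chatterji, Dahmani, Haettel and Lécureux [CDHL] recovered the range $p>\max\{1,p_0\}$ for archimedean $k$, with an action on $L^p$ vector fields on the symmetric space. They use the curvature bound, the resulting decay of angles, and the volume entropy.

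The last two are the shortest arguments I know. As stated, none of these later constructions has linear part exactly $\lambda$.

### What is new

The contribution of this note is the proof. The estimate that the explicit constructions draw from negative curvature comes here from an observation about matrices:

> *If a matrix $X$ has rank one, then $\|XA\|/\|X\|$ does not change when $X$ is multiplied on the left by an invertible matrix.*

In a suitable representation, large elements of $G$ are close to rank one matrices after rescaling. This ratio is therefore almost left invariant near infinity in $G$. A single application of the triangle inequality, Lemma 2(iii), then controls integrability, continuity and properness.

The argument uses no cohomology, dichotomy theorem, curvature comparison, hyperbolicity or analysis on the boundary. It gives one formula for all local fields and all admissible $p$, with values directly in $L^p(G)$. The only facts quoted about $G$ are its root and Cartan decompositions.

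Some ideas are borrowed. Taking a formal coboundary, balancing decay against volume growth, and counting contributions along an axis is the scheme of [Yu, Bou, CD, N2, CDHL]. Our function is a multiplicative matrix analogue of the function $\frac12(|x|-|y|)$ by which Nica [N2] describes Haagerup's cocycle. Passing to an exterior power to obtain a dominant eigenvalue is a classical device, used for instance in [T1].

## 2. Preliminaries

If $k=\mathbb C$, we regard $G$ as a real group by restriction of scalars. So from now on $k$ is either $\mathbb R$ or non-archimedean. Let $S$ be a maximal $k$-split torus, so that $S(k)\cong k^\times$.

**Root decomposition** ([Bor, §21]). There is a non-trivial character $\alpha$ of $S$ such that the Lie algebra decomposes over $k$ as
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2,$$
where $S$ acts on $\mathfrak g_i$ by $\alpha^i$. Moreover $m_i:=\dim\mathfrak g_i=\dim\mathfrak g_{-i}$, and $m_1>0$.

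Fix a basis of $\mathfrak g$ adapted to this decomposition. Fix $a\in S(k)$ with $|\alpha(a)|>1$, and put
$$q=|\alpha(a)|,\qquad Q=m_1+2m_2.$$
Thus $Q=p_0$ when $k=\mathbb R$.

**Cartan decomposition.** There is a compact set $C\subset G$ such that
$$G=\bigcup_{n\ge0}G_n,\qquad G_n:=Ca^nC. \tag{1}$$
This is a weak form of the decomposition $G=KZK$, where $K$ is a compact subgroup and $Z$ is the centraliser of $S$ in $G$. See [Kn, Theorem 7.39] for $k=\mathbb R$ and [T2, §3.3.3] otherwise. To pass to (1), recall that $Z/S(k)$ is compact, so that $\langle a\rangle$ is cocompact in $Z$, and that the Weyl reflection conjugates $a^{-1}$ to $a$.

Over $\mathbb R$ we also need a standard volume bound. We include a proof.

**Lemma 1.** *If $k=\mathbb R$, then $\mu(G_n)=O(q^{Qn})$.*

*Proof.* Let $B\subset\mathfrak g$ be a closed coordinate cube centred at $0$, so small that $\exp$ is a diffeomorphism on a neighbourhood of $B$. Put $W=\exp B$ and $W_n=\exp(B\cap\operatorname{Ad}(a^n)B)$. The box $B\cap\operatorname{Ad}(a^n)B$ has volume $q^{-Qn}\operatorname{vol}(B)$. Hence $\mu(W_n)\ge\varepsilon q^{-Qn}$ for some $\varepsilon>0$ independent of $n$.

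For $c,c'\in C$ and every $w\in W_n$, we have $ca^nc'=(cw)(w^{-1}a^nc')$, with $cw\in CW$ and $w^{-1}a^nc'\in a^nWC$. So the convolution $1_{CW}*1_{a^nWC}$ is at least $\mu(W_n)$ on $G_n$. Integrating gives $\mu(W_n)\mu(G_n)\le\mu(CW)\mu(WC)$. ∎

## 3. Proof of the theorem

Assume that $p>Q$ if $k=\mathbb R$, and that $p\ge1$ otherwise. We construct a continuous map $b:G\to L^p(G)$ such that
$$b(gh)=b(g)+\lambda(g)b(h) \tag{2}$$
and $\|b(g)\|_p\to\infty$ as $g\to\infty$. The required action is then $g\cdot\varphi=\lambda(g)\varphi+b(g)$.

### Step 1. The cocycle

Let $d=m_1+m_2$, and let $\pi=\bigwedge^d\operatorname{Ad}$ act on $V=\bigwedge^d\mathfrak g$. Give $V$ the maximum norm in the basis of wedge products, and give $\operatorname{End}(V)$ the operator norm.

The matrix $A=\pi(a)$ is diagonal, with entries $\alpha(a)^j$ for integers $-Q\le j\le Q$. The exponent $Q$ occurs exactly once, on the line $\bigwedge^d(\mathfrak g_1\oplus\mathfrak g_2)$. The exponent $-Q$ also occurs. Let $P$ be the coordinate projection onto that line, and put $\tau=\alpha(a)^Q$ and $\kappa=|\tau|>1$. Then
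$$\|A^j\|=\kappa^{|j|}\quad(j\in\mathbb Z),\qquad\qquad \|\tau^{-n}A^n-P\|\le q^{-n}\quad(n\ge0). \tag{3}$$

For non-zero $X\in\operatorname{End}(V)$ define
$$f(X)=\frac{\|XA\|}{\|X\|}\in[\kappa^{-1},\kappa].$$

**Lemma 2.** *Let $X,Y\in\operatorname{End}(V)$ be non-zero.*

*(i) $f(tX)=f(X)$ for $t\in k^\times$.*

*(ii) If $Y$ has rank one, then $f(TY)=f(Y)$ for every invertible $T$.*

*(iii) $|f(X)-f(Y)|\le2\kappa\,\|X-Y\|/\|Y\|$.*

*Proof.* Part (i) is clear. For (ii), the images of $Y$ and $YA$ are the same line, and $T$ multiplies the norms of all vectors on this line by the same factor. For (iii), write
$$\|Y\|\,\big(f(X)-f(Y)\big)=f(X)\big(\|Y\|-\|X\|\big)+\big(\|XA\|-\|YA\|\big).$$
Each of the two terms on the right has absolute value at most $\kappa\|X-Y\|$. ∎

From now on we omit $\pi$ inside $f$ and $\|\cdot\|$ and in matrix products. Define
$$\boxed{\;b(g)(x)=f(g^{-1}x)-f(x)=\frac{\|g^{-1}xa\|}{\|g^{-1}x\|}-\frac{\|xa\|}{\|x\|}\;}\qquad(g,x\in G).$$
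This is a continuous function of $(g,x)$. It satisfies (2) because $b(g)=\lambda(g)f-f$.

### Step 2. Integrability and continuity

Let $E\subset G$ be compact. Put $D=C\cup E^{-1}C$, and let $R$ be an upper bound for $\|c\|$ and $\|c^{-1}\|$ over $c\in D$. For $c,c'\in D$ and $n\ge0$, consider
$$X=c\,(\tau^{-n}A^n)\,c',\qquad Y=cPc'.$$
By (3), $\|X-Y\|\le R^2q^{-n}$. Since $\|P\|=1$, we have $\|Y\|\ge R^{-2}$. By Lemma 2(i) and (ii), $f(X)=f(ca^nc')$ and $f(Y)=f(Pc')$. Lemma 2(iii) now gives
$$|f(ca^nc')-f(Pc')|\le2\kappa R^4q^{-n}.$$
The number $f(Pc')$ does not depend on $c$. So for $x=ca^nc'\in G_n$ and $g\in E$, we can apply this inequality to both $c$ and $g^{-1}c$ and subtract:
$$|b(g)(x)|\le4\kappa R^4q^{-n}\qquad(g\in E,\ x\in G_n). \tag{4}$$

It follows that the functions $|b(g)|^p$, for $g\in E$, have a common integrable majorant.

- If $k=\mathbb R$, then by (1) and (4) a constant multiple of $\sum_n q^{-pn}1_{G_n}$ is a majorant. It is integrable by Lemma 1, since $p>Q$.
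- If $k$ is non-archimedean, the norm of a matrix is the largest absolute value of an entry. So $f$ takes its values in the finite set $|k^\times|\cap[\kappa^{-1},\kappa]$. By (4), there is an $N$ such that $b(g)$ vanishes on $G_n$ for all $n>N$ and $g\in E$. Thus $\kappa^p1_{G_0\cup\dots\cup G_N}$ is a majorant.

Hence $b(g)\in L^p(G)$ for every $g$. By dominated convergence, $b:G\to L^p(G)$ is continuous.

### Step 3. Properness

By (3), $f$ is a step function along the powers of $a$:
$$f(a^j)=\kappa\quad(j\ge0),\qquad f(a^j)=\kappa^{-1}\quad(j<0).$$
Put $\delta=(\kappa-\kappa^{-1})/3$. Choose a compact neighbourhood $U$ of $1$ in $G$ so small that $2\kappa\|\pi(u)-I\|\le\delta$ and $\|uv^{-1}\|<\kappa$ for all $u,v\in U$. The first condition and Lemma 2(iii) give
$$|f(xu)-f(x)|\le\delta\qquad(x\in G,\ u\in U).$$
The second condition and (3) show that the sets $a^jU$, $j\in\mathbb Z$, are pairwise disjoint.

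For $0\le j<n$ and $u\in U$, we get
$$|b(a^n)(a^ju)|=|f(a^{j-n}u)-f(a^ju)|\ge\kappa-\kappa^{-1}-2\delta=\delta.$$
Integrating over these $n$ disjoint sets gives $\|b(a^n)\|_p^p\ge n\,\delta^p\mu(U)$.

By (2), the function $g\mapsto\|b(g)\|_p$ is subadditive and invariant under inversion. By Step 2 it is bounded on $C$. Therefore
$$\|b(g)\|_p\ \ge\ \delta\,\mu(U)^{1/p}\,n^{1/p}-2\max_{c\in C}\|b(c)\|_p\qquad(g\in G_n). \tag{5}$$
By (1) and (5), any set on which $\|b(g)\|_p$ is bounded lies in a finite union of the compact sets $G_n$. So the action is proper, and the theorem is proved. ∎

## 4. Remarks

**The case of $Sp(r,1)$.** The exterior power serves only to produce a representation satisfying (3), for some $\kappa>1$, with $P$ of rank one. For $Sp(r,1)$ the defining representation on $\mathbb H^{r+1}$ already does this. In a suitable basis,
$$a=\operatorname{diag}(q,1,\dots,1,q^{-1}),$$
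and (3) holds with $\tau=\kappa=q$ and $P=\operatorname{diag}(1,0,\dots,0)$. The proof of Lemma 2(ii) applies unchanged to a quaternionic line. So the boxed formula, read with $(r+1)\times(r+1)$ quaternionic matrices, defines a proper cocycle in $L^p(Sp(r,1))$ for every $p>4r+2$.

**Growth.** Elements of $G_n$ have word length at most $n+2$ with respect to the compact generating set $C\cup\{a\}$. So (5) shows that $\|b(g)\|_p$ grows at least like the $p$-th root of the word length. This is the rate obtained in [CD] for a finite sum of regular representations, here with a single copy.
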